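\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ff}[1]{[\![#1]\!]}
\newcommand{\tri}[3]{\{#1\}\,#2\,\{#3\}}
\newcommand{\squad}[4]{[#1](#2,#3)[#4]}
\newcommand{\letin}[2]{\mathsf{let}\;#1\;\mathsf{in}\;#2}
\newcommand{\cond}[3]{\mathsf{if}\,(#1)\,\mathsf{then}\,#2\,\mathsf{else}\,#3}
\newcommand{\com}{\mathsf{com}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\Skip}{\mathit{skip}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Heap}{\mathit{Heap}}
\newcommand{\Cont}{\mathit{Cont}}
\newcommand{\normal}{\mathit{normal}}
\newcommand{\err}{\mathit{err}}
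\newcommand{\cR}{\mathcal{R}}
\newcommand{\EQ}{\mathsf{eq}}
\newcommand{\WP}{\mathsf{wp}}
\newcommand{\FV}{\mathsf{fv}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\bind}{{\to}}
\newcommand{\blank}{\mbox{-}}
\DeclareMathOperator*{\ess}{ess}

\begin{document}

\title{Relational Parametricity for Separation Logic by Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birkedal and Yang showed that separation logic with higher-order frame rules
is sound for a relational interpretation, so that verified clients cannot
distinguish related implementations of a module. We give a shorter proof of
their theorem, for the same logic and the same model. Each relational triple
is an inclusion between sets of single heaps, and one lemma about limits
accounts for heap access, branching, allocation and recursion. The argument
also yields a parametric model that needs no FM domain theory.
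\end{abstract}

\maketitle

\section{Introduction}

Separation logic~\cite{reynolds02} lets one specify a pointer program by
describing only the cells that it uses. Its higher-order frame
rules~\cite{oyr,bty} extend this economy to modules. A client $M$ is verified
against an interface that omits the private storage of a module $x$,
\[
  \tri{P_1}{x}{Q_1}\;\Rightarrow\;\tri{P}{M}{Q},
\]
and an invariant $I$ describing that storage is added afterwards:
\[
  \tri{P_1*I}{x}{Q_1*I}\;\Rightarrow\;\tri{P*I}{M}{Q*I}.
\]
Birkedal and Yang~\cite{by} proved that $I$ may even be replaced by a
\emph{relation} between the private heaps of two implementations, in the
spirit of Reynolds's parametricity~\cite{reynolds83}. In their running
example, one counter stores its value and another stores the negated value,
and a client verified against the interface cannot tell which one it is
using.

The substance of their result is a soundness theorem. A triple is read as a
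statement about two commands, quantified over two heaps, two continuations
and a framed-in relation. For the rules about programs, the proof
in~\cite{by} has ten cases. Nine of them unfold this statement and follow the
two executions, and the tenth appeals to an admissibility property, to be
proved by a separate induction.

Here we prove the same theorem from two observations. The first is that the
two executions start with the \emph{same} client heap $h$. Everything else
that is quantified can be collected into a test that $h$ must pass. A
relational triple then becomes an inclusion $p\subseteq\WP_r(c,q)$ between
sets of heaps, and the rules for consequence, disjunction and existentials
reduce to the monotonicity of $\WP_r$.

The second is that allocation and recursion are limits of the same kind. Once
the heap and continuation are fixed, allocating a fresh cell has the same
outcome as allocating $l$, for all but finitely many $l$. Likewise, a fixed
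point has the same outcome as its $m$-th approximant, for all but finitely
many $m$. An ordinary execution step is the special case of a constant
family. Passing a test is preserved by such limits, because two cofinite
subsets of an infinite set meet. This one fact proves six of the ten rules,
fixed-point induction among them. For each command, all that remains is to
read an equation about a single execution off the semantics.

\subsection{Related Work}
The logic, its interpretation and the theorems of Section~\ref{sec:main} are
due to Birkedal and Yang~\cite{by}, whose proof is the only earlier one that
we know. We use their definitions and none of their lemmas. Our treatment of
the logical connectives and of invariant extension is essentially theirs; the
simplification concerns the rules about programs, which take up most of their
proof. The semantics of the language comes from Shinwell and Pitts~\cite{sp}
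and Benton and Leperchey~\cite{bl}. Among later models, that of Birkedal,
Reus, Schwinghammer and Yang~\cite{brsy} is unary. Thamsborg, Birkedal and
Yang~\cite{tby} interpret a different logic, with assertion variables,
relationally, and they too exploit that the diagonal embedding of predicates
preserves unions and $*$.

Our ingredients have well-known ancestors. Weakest preconditions go back to
Dijkstra~\cite{dijkstra} and are a standard basis for separation
logics~\cite{iris,fibered}. Jensen, Benton and Kennedy~\cite{jbk} derive unary
triples from a safety predicate in continuation-passing style, and Wu, Wu and
Cao~\cite{wwc} encode refinement triples as unary ones. The reading of
``fresh'' as ``all but finitely many'' is that of Gabbay and Pitts~\cite{gp}.
That relations defined by tests are admissible is familiar from Pitts and
Abadi~\cite{pitts,abadi}. What we add is one closure property that covers
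freshness, admissibility and execution steps together. The model of
Section~\ref{sec:plain} is related to the interpretation of fresh names as
random samples by Sabok, Staton, Stein and Wolman~\cite{sssw}, with countable
sets in the role of null sets.

Sections~\ref{sec:lang}--\ref{sec:rel} collect the definitions from~\cite{by}
that are needed to state the theorem. The proof is in
Sections~\ref{sec:quad} and~\ref{sec:main}. Section~\ref{sec:plain}, on which
the proof does not depend, constructs the model without FM domains.

\section{Programs and Assertions}\label{sec:lang}

Types, expressions, terms and assertions are given by
\[
\begin{array}{rcl}
\tau &::=& \com \mid \val\to\tau \mid \tau\to\tau\\[.3ex]
E,F &::=& i \mid 0 \mid 1 \mid -1 \mid E+E \mid E-E\\[.3ex]
M,N &::=& x \mid \lambda i.M \mid M\,E \mid \lambda x{:}\tau.M \mid M\,N
          \mid \fix\,M \mid \cond{E{=}F}{M}{N} \mid M;N\\
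    &\mid& \letin{i{=}\new}{M} \mid \free(E) \mid \letin{i{=}E.f}{M}
          \mid E.f:=F \qquad (f\in\{0,1\})\\[.3ex]
P,Q &::=& E=F \mid E\le F \mid E\mapsto E_0,E_1 \mid \emp \mid P*Q
          \mid P\wedge Q \mid \neg P \mid \exists i.P .
\end{array}
\]
Stack variables $i$ are immutable and are listed in a context $\Delta$.
Identifiers $x$ receive their types from a context $\Gamma$. Typing is that
of the simply typed $\lambda$-calculus with fixed points; the last six term
formers have type $\com$, as do their immediate subterms. All phrases are
assumed well typed. The other classical connectives are abbreviations, and a
dash after $\mapsto$ stands for existentially quantified contents.

\section{Separation Logic}\label{sec:logic}

Specifications are the formulas
\[
\begin{array}{rcl}
\varphi,\psi &::=& \tri{P}{M}{Q} \mid \varphi\otimes P \mid E=F \mid M=N
  \mid \varphi\wedge\psi \mid \varphi\vee\psi \mid \varphi\Rightarrow\psi\\
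&\mid& \forall i.\varphi \mid \exists i.\varphi
  \mid \forall x{:}\tau.\varphi \mid \exists x{:}\tau.\varphi .
\end{array}
\]
The connective $\otimes$ adds an invariant to every triple of a
specification. The logic consists of first-order intuitionistic logic with
equality and the rules of Figure~\ref{fig:rules}. These are all the rules
treated in the soundness proof of~\cite{by}. We also admit the mirror images
of \textsc{Read} and \textsc{Write} for field~$1$. In \textsc{Fix},
$\gamma(N)$ is obtained by putting $N$ into the holes of $\gamma$ without
capture, and we have made the freshness of $x$ explicit.

\begin{figure}[t]
\small
\hrule\medskip
\centerline{\sc Triples}
\[
\begin{array}{lll}
\textsc{Conseq} & \tri{P'}{M}{Q'}\Rightarrow\tri{P}{M}{Q}\\
 & \multicolumn{2}{l}{\quad\text{if }\ff{P}_\rho\subseteq\ff{P'}_\rho
   \text{ and }\ff{Q'}_\rho\subseteq\ff{Q}_\rho\text{ for all }\rho}\\[.4ex]
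\textsc{Disj} & \multicolumn{2}{l}{\tri{P}{M}{Q}\wedge\tri{P'}{M}{Q'}
   \Rightarrow\tri{P\vee P'}{M}{Q\vee Q'}}\\[.4ex]
\textsc{Exists} & (\forall i.\tri{P}{M}{Q})
   \Rightarrow\tri{\exists i.P}{M}{\exists i.Q} & i\notin\FV(M)\\[.4ex]
\textsc{Seq} & \tri{P}{M}{P_0}\wedge\tri{P_0}{N}{Q}
   \Rightarrow\tri{P}{M;N}{Q}\\[.4ex]
\textsc{If} & \multicolumn{2}{l}{\tri{P\wedge E{=}F}{M}{Q}\wedge
   \tri{P\wedge E{\ne}F}{N}{Q}
   \Rightarrow\tri{P}{\cond{E{=}F}{M}{N}}{Q}}\\[.4ex]
\textsc{Read} & (\forall i.\tri{P*E\mapsto i,E_1}{M}{Q})\\
 & \quad{}\Rightarrow\tri{\exists i.\,P*E\mapsto i,E_1}{\letin{i{=}E.0}{M}}{Q}
 & i\notin\FV(E,Q)\\[.4ex]
\textsc{Free} & \tri{E\mapsto\blank}{\free(E)}{\emp}\\[.4ex]
\textsc{Write} & \tri{E\mapsto\blank,E_1}{E.0:=F}{E\mapsto F,E_1}\\[.4ex]
\textsc{New} & (\forall i.\tri{P*i\mapsto 0,0}{M}{Q})
   \Rightarrow\tri{P}{\letin{i{=}\new}{M}}{Q} & i\notin\FV(P,Q)
\end{array}
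\]
\centerline{\sc Invariant Extension}
\[
\begin{array}{c}
\varphi\Rightarrow\varphi\otimes P \qquad
\tri{Q}{M}{Q'}\otimes P\Leftrightarrow\tri{Q*P}{M}{Q'*P}\\[.4ex]
(\varphi\otimes Q)\otimes P\Leftrightarrow\varphi\otimes(Q*P)\qquad
(E{=}F)\otimes P\Leftrightarrow E{=}F \qquad
(M{=}N)\otimes P\Leftrightarrow M{=}N\\[.4ex]
(\varphi\oplus\psi)\otimes P\Leftrightarrow
  (\varphi\otimes P)\oplus(\psi\otimes P)
  \quad(\oplus\in\{\wedge,\vee,\Rightarrow\})\\[.4ex]
(\kappa z.\varphi)\otimes P\Leftrightarrow\kappa z.(\varphi\otimes P)
  \quad(\kappa\in\{\forall,\exists\},\
  z\text{ a stack variable or identifier},\ z\notin\FV(P))
\end{array}
\]
\centerline{\sc Fixed-Point Induction}
\[
\begin{array}{c}
C::=[\,]\mid\lambda i.C\mid C\,E\mid\lambda y{:}\tau.C\mid C\,M\mid\fix\,C
   \mid C;M\\[.4ex]
\gamma::=\tri{P}{C}{Q}\mid\gamma\wedge\gamma\mid\forall y{:}\tau.\gamma
   \mid\forall i.\gamma\\[.4ex]
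\textsc{Fix}\quad
(\forall x.\,\gamma(x)\Rightarrow\gamma(M\,x))\Rightarrow\gamma(\fix\,M)
\qquad x\notin\FV(\gamma,M)
\end{array}
\]
\hrule
\caption{Proof Rules}\label{fig:rules}
\end{figure}

\section{Semantics of Programming Language}\label{sec:sem}

Fix a countably infinite set $\Loc$. An \emph{FM-set} is a set with an action
of the finite permutations of $\Loc$ in which each element $a$ has a finite
\emph{support}: a set of locations whose pointwise stabilizer fixes $a$. The
least one is $\supp(a)$, and locations outside it are \emph{fresh} for $a$.
An \emph{FM-cpo} also has a partial order, preserved by the action, in which
$\omega$-chains with a common finite support have least upper bounds. FM-cpos
and equivariant continuous maps form a cartesian closed category. Its
exponential $A\to B$ consists of the finitely supported continuous functions,
with pointwise order and least upper bounds~\cite{sp,bl}. Put
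\[
\begin{array}{c}
\Val=\Loc+\mathbb{Z}+\{\mathit{default}\},\qquad
\Heap=\Loc\rightharpoonup_{\mathrm{fin}}\Val\times\Val,\qquad
O=\{\normal,\err\}_\bot,\\[.5ex]
\Cont=\Heap\to O,\qquad \ff{\com}=\Heap\times\Cont\to O,\\[.5ex]
\ff{\val\to\tau}=\Val\to\ff{\tau},\qquad
\ff{\tau\to\tau'}=\ff{\tau}\to\ff{\tau'} .
\end{array}
\]
Values and heaps are ordered discretely. Permutations rename the locations in
them and fix the observations in $O$. We write $h\#n$ when two heaps have
disjoint domains, $h\bullet n$ for their union in that case, and $[\,]$ for
the empty heap. For semantic commands, let
\[
  \Skip(h,k)=k(h),\qquad (c;d)(h,k)=c(h,\lambda h'.\,d(h',k)).
\]

Environments $\rho\in\ff{\Delta}$ and $\eta\in\ff{\Gamma}$ interpret stack
variables and identifiers. An expression denotes a value $\ff{E}_\rho$, where
arithmetic on non-integers gives $\mathit{default}$. An assertion denotes its
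usual set of heaps $\ff{P}_\rho$~\cite{reynolds02}. In particular, $\emp$
describes the empty heap, $E\mapsto E_0,E_1$ describes a heap with exactly
one cell, and $*$ is interpreted by
$p*q=\{h\bullet n\mid h\in p,\ n\in q,\ h\#n\}$.

\begin{figure}[t]
\small
\hrule
\[
\begin{array}{c}
\ff{x}=\eta(x)\qquad
\ff{\lambda i.M}=\lambda v.\ff{M}_{\rho[i\bind v],\eta}\qquad
\ff{\lambda x{:}\tau.M}=\lambda a.\ff{M}_{\rho,\eta[x\bind a]}\\[.6ex]
\ff{M\,E}=\ff{M}(\ff{E})\qquad \ff{M\,N}=\ff{M}(\ff{N})\qquad
\ff{\fix\,M}=\bigsqcup_m\ff{M}^m(\bot)\qquad
\ff{M;N}=\ff{M};\ff{N}\\[.6ex]
\ff{\cond{E{=}F}{M}{N}}=\ff{M}\text{ if }\ff{E}=\ff{F},
  \text{ and }\ff{N}\text{ otherwise}\\[.6ex]
\ff{\letin{i{=}\new}{M}}(h,k)=
  \ff{M}_{\rho[i\bind l],\eta}(h\bullet[l\bind 0,0],k)
  \quad\text{for any }l\notin\supp(\rho,\eta,h,k)
\end{array}
\]
The remaining commands return $\err$ if $\ff{E}\notin\dom(h)$. Otherwise, for
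$h=h'\bullet[\ff{E}\bind v_0,v_1]$,
\[
\begin{array}{c}
\ff{\free(E)}(h,k)=k(h')\qquad
\ff{\letin{i{=}E.f}{M}}(h,k)=\ff{M}_{\rho[i\bind v_f],\eta}(h,k)\\[.6ex]
\ff{E.0:=F}(h,k)=k(h'\bullet[\ff{E}\bind\ff{F},v_1])
  \quad\text{and symmetrically for field }1.
\end{array}
\]
\hrule
\caption{Meaning of Terms (omitted environments are $\rho,\eta$)}
\label{fig:terms}
\end{figure}

Figure~\ref{fig:terms} assigns to each term an equivariant continuous map
$\ff{\Delta}\times\ff{\Gamma}\to\ff{\tau}$. Only the clause for allocation
needs comment. Swapping two fresh locations fixes $\rho,\eta,h,k$ and every
observation, so by equivariance of $\ff{M}$ the choice of $l$ is immaterial.
The clause is equivariant because permutations preserve freshness, and
continuous because one $l$ is fresh for an entire finitely supported chain.

From now on, \emph{almost all} means all but finitely many. The next lemma is
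the only use that our proof makes of supports or continuity.

\begin{lem}\label{lem:almost}
Fix $\rho,\eta,h,k$.
\begin{enumerate}
\item For almost all $l\in\Loc$, we have $l\notin\dom(h)$ and
\[
 \ff{\letin{i{=}\new}{M}}_{\rho,\eta}(h,k)
 =\ff{M}_{\rho[i\bind l],\eta}(h\bullet[l\bind 0,0],k).
\]
\item Let $N:\com$, $x:\tau$, $f\in\ff{\tau\to\tau}$ and
$b=\bigsqcup_m f^m(\bot)$. For almost all $m\in\mathbb{N}$,
\[
 \ff{N}_{\rho,\eta[x\bind b]}(h,k)
 =\ff{N}_{\rho,\eta[x\bind f^m(\bot)]}(h,k).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Supports are finite. (2) The chain $f^m(\bot)$ is supported by
$\supp(f)$. By continuity, the left side is the least upper bound of the
right sides, and these form a chain in the finite poset $O$.
\end{proof}

As usual, meanings depend only on free variables, and substitution
corresponds to updating the environment. This follows by structural
induction; for allocation, part~(1) supplies one $l$ that serves both sides
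of the equation.

\section{Relational Interpretation of Separation Logic}\label{sec:rel}

The \emph{worlds} are the finitely supported binary relations on heaps. They
form a commutative monoid $\cR$, with unit $\{([\,],[\,])\}$, under
\[
 r*s=\{(h_0\bullet n_0,\,h_1\bullet n_1)\mid
       (h_0,h_1)\in r,\ (n_0,n_1)\in s,\ h_0\#n_0,\ h_1\#n_1\}.
\]
Write $r\sqsubseteq w$ if $w=r*s$ for some $s\in\cR$. For a set $p$ of heaps,
let $\EQ(p)=\{(h,h)\mid h\in p\}$. Then $\EQ(p*q)=\EQ(p)*\EQ(q)$, and
$\EQ(\ff{P}_\rho)$ is a world, supported by $\supp(\rho)$.

For observations, $o_0\approx o_1$ means $o_0=o_1\ne\err$. For a relation $u$
on heaps, $u^\bot$ is the set of $(k_0,k_1)\in\Cont^2$ such that
$k_0(h_0)\approx k_1(h_1)$ for all $(h_0,h_1)\in u$. The \emph{semantic
quadruple} $\squad{u}{c_0}{c_1}{u'}$ is the statement
\[
 \forall s\in\cR.\ \forall(h_0,h_1)\in u*s.\
 \forall(k_0,k_1)\in(u'*s)^\bot.\quad c_0(h_0,k_0)\approx c_1(h_1,k_1).
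\]

In specifications, identifiers denote pairs. So $\eta$ now stands for a pair
$(\eta_0,\eta_1)\in\ff{\Gamma}^2$, and $\ff{M}_{\rho,\eta}$ for
$(\ff{M}_{\rho,\eta_0},\ff{M}_{\rho,\eta_1})$. Environment update,
application, sequencing, $\Skip$ and $\bot$ are extended to pairs
componentwise. Satisfaction is defined by
\[
\begin{array}{lcl}
\rho,\eta,r\models\tri{P}{M}{Q} &\text{iff}&
 \squad{\EQ(\ff{P}_\rho)*r}{\ff{M}_{\rho,\eta_0}}{\ff{M}_{\rho,\eta_1}}
       {\EQ(\ff{Q}_\rho)*r}\\
\rho,\eta,r\models\varphi\otimes P &\text{iff}&
 \rho,\eta,r*\EQ(\ff{P}_\rho)\models\varphi\\
\rho,\eta,r\models E=F &\text{iff}& \ff{E}_\rho=\ff{F}_\rho\\
\rho,\eta,r\models M=N &\text{iff}& \ff{M}_{\rho,\eta}=\ff{N}_{\rho,\eta}\\
\rho,\eta,r\models\varphi\Rightarrow\psi &\text{iff}&
 \text{for all }s\in\cR,\ \rho,\eta,r*s\models\varphi
 \text{ implies }\rho,\eta,r*s\models\psi .
\end{array}
\]
The connectives $\wedge,\vee,\forall,\exists$ have their ordinary meaning at
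the world $r$, with $i$ ranging over $\Val$ and $x{:}\tau$ over
$\ff{\tau}^2$. A specification is \emph{valid} if every $(\rho,\eta,r)$
satisfies it. A rule is \emph{sound} if its conclusion is valid whenever its
premises, if any, are valid.

\section{Properties of Semantic Quadruples}\label{sec:quad}

We first restate the meaning of a triple as a property of single heaps. Let
$q\subseteq\Heap$ and $r\in\cR$. A \emph{test for $(q,r)$} is a tuple
$(n_0,n_1,k_0,k_1)$ such that, for some world $w\sqsupseteq r$,
\[
  (n_0,n_1)\in w\qquad\text{and}\qquad (k_0,k_1)\in(\EQ(q)*w)^\bot .
\]
For a pair $c\in\ff{\com}^2$, let $\WP_r(c,q)$ be the set of heaps $h$ such
that
\[
  c_0(h\bullet n_0,k_0)\approx c_1(h\bullet n_1,k_1)
\]
for every test for $(q,r)$ with $h\#n_0$ and $h\#n_1$.

\begin{lem}\label{lem:wp}
Let $p,q,q'\subseteq\Heap$, $r,r'\in\cR$ and $c,d\in\ff{\com}^2$.
\begin{enumerate}
\item $\squad{\EQ(p)*r}{c_0}{c_1}{\EQ(q)*r}$ holds iff
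      $p\subseteq\WP_r(c,q)$.
\item If $q\subseteq q'$ and $r\sqsubseteq r'$, then
      $\WP_r(c,q)\subseteq\WP_{r'}(c,q')$.
\item $q\subseteq\WP_r(\Skip,q)$ and $\WP_r(\bot,q)=\Heap$.
\item If $p\subseteq\WP_r(d,q)$, then $\WP_r(c,p)\subseteq\WP_r(c;d,\,q)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $w=r*s$ in the definition of the quadruple. The elements of
$\EQ(p)*w$ are exactly the defined pairs $(h\bullet n_0,h\bullet n_1)$ with
$h\in p$ and $(n_0,n_1)\in w$.

(2) Every test for $(q',r')$ is a test for $(q,r)$, with the same $w$.

(3) If $h\in q$, then $(h\bullet n_0,h\bullet n_1)\in\EQ(q)*w$, so
$k_0(h\bullet n_0)\approx k_1(h\bullet n_1)$. The second claim holds because
$\bot\approx\bot$.

(4) Take a test $(n_0,n_1,k_0,k_1)$ for $(q,r)$ with world $w$, and let
$k'_j=\lambda h.\,d_j(h,k_j)$. By~(1), the hypothesis gives
$(k'_0,k'_1)\in(\EQ(p)*w)^\bot$. Hence $(n_0,n_1,k'_0,k'_1)$ is a test for
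$(p,r)$, and $(c_j;d_j)(h\bullet n_j,k_j)=c_j(h\bullet n_j,k'_j)$.
\end{proof}

Next we introduce limits. A \emph{configuration} is an element $(c,h)$ of
$\ff{\com}^2\times\Heap$. A family of configurations $(d^a,h^a)$, indexed by
an infinite set, \emph{converges} to $(c,h)$ if for each $j\in\{0,1\}$, each
heap $n$ with $h\#n$, and each continuation $k$,
\[
  h^a\#n\quad\text{and}\quad d^a_j(h^a\bullet n,k)=c_j(h\bullet n,k)
  \qquad\text{for almost all }a .
\]
The exceptional indices may depend on $j$, $n$ and $k$. A single
configuration counts as a constant family. Convergence concerns one execution
at a time, and mentions neither worlds nor assertions.

\begin{lem}[Limit Lemma]\label{lem:limit}
If $(d^a,h^a)$ converges to $(c,h)$, and $h^a\in\WP_r(d^a,q)$ for all $a$,
then $h\in\WP_r(c,q)$.
\end{lem}
\begin{proof}
Take a test $(n_0,n_1,k_0,k_1)$ for $(q,r)$ with $h\#n_0$ and $h\#n_1$. Each
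of its two sides has finitely many exceptional indices, so some $a$ is
exceptional for neither. For this $a$,
\[
 c_0(h\bullet n_0,k_0)=d^a_0(h^a\bullet n_0,k_0)\approx
 d^a_1(h^a\bullet n_1,k_1)=c_1(h\bullet n_1,k_1).\qedhere
\]
\end{proof}

\section{Soundness and the Abstraction Theorem}\label{sec:main}

By Lemma~\ref{lem:wp}(1),
\begin{equation}\label{eq:triple}
 \rho,\eta,r\models\tri{P}{M}{Q}\quad\text{iff}\quad
 \ff{P}_\rho\subseteq\WP_r(\ff{M}_{\rho,\eta},\ff{Q}_\rho).
\end{equation}
We use triples only in this form, and we do not unfold $\WP$ in this section.
To prove an implication valid, it suffices to show that each $(\rho,\eta,r)$
satisfying its antecedent satisfies its consequent.

\begin{lem}\label{lem:logic}
The rules of intuitionistic logic with equality and the rules for invariant
extension are sound.
\end{lem}
\begin{proof}
By induction on specifications, satisfaction is monotone in the world. For
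triples this is Lemma~\ref{lem:wp}(2), for $\otimes$ it holds because $*$
preserves $\sqsubseteq$, and the other cases are immediate. The substitution
property passes from terms and assertions to specifications by the same
induction. Our clauses are thus those of a Kripke model with constant domains
$\Val$ and $\ff{\tau}^2$ in which equality is identity. First-order
intuitionistic logic with equality is sound in every such
model~\cite{kripke}.

Now fix $\rho,\eta$, let $\|\varphi\|$ be the set of worlds satisfying
$\varphi$, and put $\sigma(r)=r*\EQ(\ff{P}_\rho)$. Then
$\|\varphi\otimes P\|=\sigma^{-1}\|\varphi\|$. The axiom
$\varphi\Rightarrow\varphi\otimes P$ follows from $r\sqsubseteq\sigma(r)$.
Preimages preserve $\emptyset$, $\cR$, unions and intersections, which gives
the axioms for equations, $\wedge$, $\vee$ and the quantifiers; the side
condition makes $\sigma$ independent of the bound variable. The axiom for
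$\Rightarrow$ follows from $\sigma(r*s)=\sigma(r)*s$. Those for triples and
for nested $\otimes$ follow from
$\EQ(\ff{Q}_\rho)*\sigma(r)=\EQ(\ff{Q*P}_\rho)*r$.
\end{proof}

\begin{thm}[Soundness]\label{thm:sound}
Every rule of the logic of Section~\ref{sec:logic} is sound.
\end{thm}
\begin{proof}
Lemma~\ref{lem:logic} leaves the ten named rules of Figure~\ref{fig:rules}.
Fix $(\rho,\eta,r)$ satisfying the antecedent of the rule, if it has one. We
omit the subscripts $\rho,\eta$.

By~\eqref{eq:triple}, \textsc{Conseq}, \textsc{Disj} and \textsc{Exists}
follow from Lemma~\ref{lem:wp}(2), because $\vee$ and $\exists$ denote unions
and, in \textsc{Exists}, $\ff{M}$ does not depend on $i$. The rule
\textsc{Seq} is Lemma~\ref{lem:wp}(4).

For the next five rules, let $c$ and $q$ be the meanings of the command and
the postcondition in the triple to be proved, and let $h$ satisfy its
precondition. We obtain $h\in\WP_r(c,q)$ by applying the Limit Lemma to the
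family below, where $e=\ff{E}$ and $M_v=\ff{M}_{\rho[i\bind v],\eta}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{rule} & \text{the heap }h & \text{family converging to }(c,h)\\ \hline
\textsc{If} & h\in\ff{P} &
  (\ff{M},h)\text{ if }e=\ff{F},\text{ else }(\ff{N},h)\\
\textsc{Read} & h\in\ff{P*E\mapsto i,E_1}_{\rho[i\bind v]}
  \text{ for some }v & (M_v,\,h)\\
\textsc{Free} & h=[e\bind v,v'] & (\Skip,\,[\,])\\
\textsc{Write} & h=[e\bind v,\ff{E_1}] & (\Skip,\,[e\bind\ff{F},\ff{E_1}])\\
\textsc{New} & h\in\ff{P} &
  (M_l,\,h\bullet[l\bind 0,0])\text{ for }l\notin\dom(h)
\end{array}
\]
In the first four rows, convergence is the clause of Figure~\ref{fig:terms}
evaluated at $h\bullet n$: no cell is added, and the cell accessed, if any,
lies in $h$. (For \textsc{Read}, $i\notin\FV(E)$ ensures that $h$ has a cell
$e$ with $v$ in field~$0$.) In the last row it is
Lemma~\ref{lem:almost}(1) at $h\bullet n$.

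Each listed configuration $(d,h')$ also satisfies $h'\in\WP_r(d,q)$. For
\textsc{Free} and \textsc{Write} this is Lemma~\ref{lem:wp}(3), since
$h'\in q$. For \textsc{If}, \textsc{Read} and \textsc{New} it is the
antecedent of the rule, with $i$ instantiated to $v$ in \textsc{Read} and to
$l$ in \textsc{New}. By the side conditions, binding $i$ does not change
$\ff{Q}$ or, in \textsc{New}, $\ff{P}$. The rules for field~$1$ are obtained
by exchanging the two fields.

Finally, consider \textsc{Fix}. Say that $b\in\ff{\tau}^2$ is \emph{good} if
$\rho,\eta[x\bind b],r\models\gamma(x)$. Since $\gamma$ is built from triples
by $\wedge$ and $\forall$, goodness is by~\eqref{eq:triple} a conjunction of
conditions
\begin{equation}\label{eq:good}
  h\in\WP_r(\ff{C(x)}_{\rho',\eta'[x\bind b]},\ff{Q}_{\rho'}).
\end{equation}
There is one for each triple $\tri{P}{C}{Q}$ in $\gamma$, each extension
$\rho',\eta'$ of $\rho,\eta$ to the variables quantified above it, and each
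$h\in\ff{P}_{\rho'}$. None of these data depends on $b$. Let
$b^m=\ff{M}^m(\bot)$. Every constructor in the grammar of $C$ sends $\bot$ to
$\bot$, so $b^0$ is good by Lemma~\ref{lem:wp}(3). The antecedent of
\textsc{Fix} then makes every $b^m$ good. By Lemma~\ref{lem:almost}(2), the
configurations $(\ff{C(x)}_{\rho',\eta'[x\bind b^m]},h)$ converge to the
corresponding configuration for $b=\ff{\fix\,M}$. The Limit Lemma gives each
condition~\eqref{eq:good} for this $b$, so
$\rho,\eta,r\models\gamma(\fix\,M)$.
\end{proof}

\begin{thm}[Abstraction Theorem]\label{thm:abs}
A derivable specification $\Delta\mid\Gamma\vdash\varphi$ is satisfied by
every $(\rho,(\eta_0,\eta_1),r)\in\ff{\Delta}\times\ff{\Gamma}^2\times\cR$.
\end{thm}
\begin{proof}
Use induction on the derivation and Theorem~\ref{thm:sound}.
\end{proof}

\begin{cor}\label{cor:abs}
Let $\Delta\mid x{:}\com\vdash\tri{P_1}{x}{Q_1}\Rightarrow\tri{P}{M}{Q}$ be
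derivable. For any $\rho\in\ff{\Delta}$, $c_0,c_1\in\ff{\com}$ and $r\in\cR$,
the quadruple
$\squad{\EQ(\ff{P_1}_\rho)*r}{c_0}{c_1}{\EQ(\ff{Q_1}_\rho)*r}$ implies
\[
 \squad{\EQ(\ff{P}_\rho)*r}{\ff{M}_{\rho,[x\bind c_0]}}
       {\ff{M}_{\rho,[x\bind c_1]}}{\EQ(\ff{Q}_\rho)*r}.
\]
\end{cor}
This is the statement described in the introduction: $c_0$ and $c_1$
implement the module, and $r$ relates their private heaps.
\begin{proof}[Proof of Corollary~\ref{cor:abs}]
Apply Theorem~\ref{thm:abs} with $\eta_j=[x\bind c_j]$, and let $s$ be the
unit of $\cR$ in the clause for $\Rightarrow$.
\end{proof}

\section{A Model without FM Domains}\label{sec:plain}

The proof of Birkedal and Yang's theorem is now complete. It needed supports
only to let allocation ignore finitely many locations. We show here that
ordinary domains can provide this as well.

Let $\Loc$ be uncountable, and order $O$ as the chain
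$\bot\sqsubseteq\normal\sqsubseteq\err$. Read the definitions of
Section~\ref{sec:sem} in ordinary $\omega$-cpos, with $\Val$ and $\Heap$
discrete. For observations $o_l$ given for almost all $l\in\Loc$, let
$\ess_l o_l$ be the greatest observation that occurs uncountably often.
Replace the clause for allocation by
\[
 \ff{\letin{i{=}\new}{M}}_{\rho,\eta}(h,k)=
 \ess_{l\notin\dom(h)}\ \ff{M}_{\rho[i\bind l],\eta}(h\bullet[l\bind 0,0],k),
\]
and let $\cR$ consist of all binary relations on heaps. The other definitions
are unchanged.

\begin{prop}
In this model every term denotes a continuous function, and the results of
Section~\ref{sec:main} hold.
\end{prop}
\begin{proof}
We have $\ess_l o_l\sqsupseteq o$ iff the set $\{l\mid o_l\sqsupseteq o\}$ is
uncountable. For the least upper bound of a chain of families, this set is
the union of the corresponding sets for the members of the chain. A countable
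union is uncountable iff one of its terms is. Hence $\ess$ is continuous, and
by induction so is every denotation.

Lemma~\ref{lem:almost}(2) still holds, as $O$ is finite.
Lemma~\ref{lem:almost}(1) was used twice. The first use was for free
variables and substitution, where the induction hypothesis now applies
directly under $\ess$. The second was for \textsc{New}. There, given
$h\in\ff{P}$ and a test whose heaps are disjoint from $h$, the antecedent
makes the two families under $\ess$ equal, and different from $\err$, at
every $l\notin\dom(h)\cup\dom(n_0)\cup\dom(n_1)$. So the two values of $\ess$
are related by $\approx$.
\end{proof}

The change of model does not affect the outcome of programs.

\begin{prop}
For a closed term $M:\com$, the observation $\ff{M}([\,],\lambda h.\normal)$
is the same in both models.
\end{prop}
\begin{proof}
We use a logical relation indexed by finite partial injections $\theta$ from
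the old locations to the new ones. Two values, or two heaps, are related if
$\theta$ is defined on all locations in the first and renames it to the
second. Observations are related if they are equal, and tuples are related
componentwise. Functions are related if, at every $\theta'\supseteq\theta$,
they send related arguments to related results. These relations grow with
$\theta$. At each type $\tau$ they relate $\bot$ to $\bot$ and are closed
under least upper bounds of chains, since these are pointwise and chains in
$O$ stabilize.

By induction on terms, the two meanings of a term are related in related
environments. The facts just listed cover the $\lambda$-calculus constructs,
$\fix$ and sequencing. Injectivity of $\theta$ covers equality tests and heap
access. For allocation, choose a fresh $l\notin\dom(\theta)$ in the old
model. For each $l'$ outside the range of $\theta$, the induction hypothesis
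at $\theta[l\bind l']$ says that the $l'$-th term under $\ess$ equals the old
observation. So $\ess$ returns that observation. The proposition is the case
$\theta=\emptyset$.
\end{proof}

\section{Conclusion and Future Work}

The relational soundness of the rules about programs rests on four elementary
properties of a weakest precondition and on its closure under limits.
Sections~\ref{sec:quad} and~\ref{sec:main} use nothing about $\approx$ except
$\bot\approx\bot$, and nothing about the number of executions except that it
is finite. The same proof therefore covers refinement and relations of any
finite arity. We have not examined whether it extends to higher-order store,
where heaps are no longer discrete, or to explicit quantification over
invariants, where an assertion need not denote a diagonal relation.

\begin{thebibliography}{99}

\bibitem{abadi} M.~Abadi. $\top\top$-closed relations and admissibility.
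\emph{Math. Struct. Comput. Sci.} 10(3), 2000.

\bibitem{bl} N.~Benton and B.~Leperchey. Relational reasoning in a nominal
semantics for storage. In \emph{TLCA}, 2005.

\bibitem{brsy} L.~Birkedal, B.~Reus, J.~Schwinghammer and H.~Yang. A simple
model of separation logic for higher-order store. In \emph{ICALP}, 2008.

\bibitem{bty} L.~Birkedal, N.~Torp-Smith and H.~Yang. Semantics of
separation-logic typing and higher-order frame rules for Algol-like
languages. \emph{Log. Methods Comput. Sci.} 2(5:1), 2006.

\bibitem{by} L.~Birkedal and H.~Yang. Relational parametricity and separation
logic. \emph{Log. Methods Comput. Sci.} 4(2:6), 2008. arXiv:0805.0783.

\bibitem{dijkstra} E.~W. Dijkstra. Guarded commands, nondeterminacy and formal
derivation of programs. \emph{Commun. ACM} 18(8), 1975.

\bibitem{gp} M.~J. Gabbay and A.~M. Pitts. A new approach to abstract syntax
with variable binding. \emph{Formal Aspects Comput.} 13:341--363, 2002.

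\bibitem{jbk} J.~B. Jensen, N.~Benton and A.~Kennedy. High-level separation
logic for low-level code. In \emph{POPL}, 2013.

\bibitem{iris} R.~Jung, R.~Krebbers, J.-H. Jourdan, A.~Bizjak, L.~Birkedal and
D.~Dreyer. Iris from the ground up. \emph{J. Funct. Program.} 28, 2018.

\bibitem{kripke} S.~A. Kripke. Semantical analysis of intuitionistic logic I.
In \emph{Formal Systems and Recursive Functions}, North-Holland, 1965.

\bibitem{fibered} J.~M. Li, R.~Doenges and P.~H. Azevedo de Amorim. Fibered
separation logic: weakest preconditions, universal constructions, and local
independence. arXiv:2611.08685, 2026.

\bibitem{oyr} P.~W. O'Hearn, H.~Yang and J.~C. Reynolds. Separation and
information hiding. In \emph{POPL}, 2004.

\bibitem{pitts} A.~M. Pitts. Parametric polymorphism and operational
equivalence. \emph{Math. Struct. Comput. Sci.} 10(3), 2000.

\bibitem{reynolds83} J.~C. Reynolds. Types, abstraction and parametric
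polymorphism. In \emph{Information Processing 83}, 1983.

\bibitem{reynolds02} J.~C. Reynolds. Separation logic: a logic for shared
mutable data structures. In \emph{LICS}, 2002.

\bibitem{sssw} M.~Sabok, S.~Staton, D.~Stein and M.~Wolman. Probabilistic
programming semantics for name generation. \emph{Proc. ACM Program. Lang.}
5(POPL), Article 11, 2021.

\bibitem{sp} M.~R. Shinwell and A.~M. Pitts. On a monadic semantics for
freshness. \emph{Theoret. Comput. Sci.} 342:28--55, 2005.

\bibitem{tby} J.~Thamsborg, L.~Birkedal and H.~Yang. Two for the price of one:
lifting separation logic assertions. \emph{Log. Methods Comput. Sci.}
8(3:22), 2012.

\bibitem{wwc} S.~Wu, X.~Wu and Q.~Cao. Encode the $\forall\exists$ relational
Hoare logic into standard Hoare logic. arXiv:2504.17444, 2025.

\end{thebibliography}

\end{document}
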